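# Invariant rational functions and antisymmetrizer-to-determinant formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Reibnegger evaluated an antisymmetrizer built from $p=X(X-1)$ and $q=p(1/X)$ as a determinant. We prove a general formula, valid for any pair $p,q$ and governed by the rational functions $\phi$ with $\phi(p)=\phi(q)$. It gives the Cauchy-type generalization they asked for and the cube-root-of-unity extension they conjectured. We determine all pairs for which their formula holds, show that its range is optimal, and prove a converse to the general formula. We also prove the positivity conjecture of Fischer and Riegler, in the stronger form of Schur positivity.

## 1. Introduction

### Notation

Let $F$ be the function field of an irreducible complex variety $M$, for example $F=\mathbb C(X)$. Fix distinct nonconstant $p,q\in F$. Let $X_1,X_2,\dots$ be independent variable points of $M$, and write $p_i=p(X_i)$, $q_i=q(X_i)$. For $w_i,v_i\in F$ put
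$$
\Omega(w_1,\dots,w_n)=\operatorname{ASym}\Big[\prod_{i=1}^n w_i(X_i)\prod_{1\le i\le j\le n}(p_j-q_i)\Big],\qquad [v_1,\dots,v_n]=\det\big(v_j(X_i)\big).
$$
Here $\operatorname{ASym}$ and $\operatorname{Sym}$ denote the signed and unsigned sums over permutations of $X_1,\dots,X_n$. We call $[v_1,\dots,v_n]$ an *alternant* and identify it with $v_1\wedge\dots\wedge v_n\in\Lambda^n_{\mathbb C}F$. Multiplying all $w_i$, or all $v_i$, by $h\in F$ multiplies the expression by $\prod_i h(X_i)$.

For $f\in\mathbb C(z)$ put $\delta f=f(p)-f(q)$, and let $\delta_k=p^k-q^k$. The kernel $\mathcal I$ of $\delta$ is a subfield of $\mathbb C(z)$. We call its elements *invariants*.

### Previous results

For $0\le s\le n$ let
$$
D_{n,s}=\Omega(p^{s-1}q^{1-2s},\dots,pq^{-3},q^{-1},\underbrace{1,\dots,1}_{n-s}).
$$
Fischer and Reibnegger [1, Theorem 3] proved that for $p=X(X-1)$, $q=p(1/X)$ and $2s\le n+1$,
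$$
D_{n,s}=(-1)^s\prod_{i}p_i^s\cdot[\delta_{c_1},\dots,\delta_{c_n}],\qquad c_j=\begin{cases}j-2s,&j<2s,\\ j-s,&j\ge 2s.\end{cases}\tag{1}
$$
The case $s=0$ was already known for general pairs (see [1, Lemma 1] and the references there). That case has a Cauchy-type extension with parameters $Y_1,\dots,Y_n$ [1, Theorem 10]. Related identities occur for the six-vertex model [3].

With $n=s+t-1$ and $t\ge1$, let
$$
R_{s,t}=\operatorname{Sym}\Big[\prod_{i\le s}X_i^{2s-2i-t+1}(1-X_i^{-1})^{i-1}\prod_{i>s}X_i^{2i-2s-t}(1-X_i^{-1})^s\prod_{i<j}\frac{1-X_i+X_iX_j}{X_j-X_i}\Big].
$$
Formula (1) proves [2, Conjecture 1.1]: for $s\le t$, the function $R_{s,t}$ is unchanged by each substitution $X_i\mapsto1/X_i$.

To my knowledge, the following questions have remained open.

1. Does (1) have a Cauchy-type generalization? This is posed in [1, §4].
2. Does (1) hold for $p=X(X-\rho)$, $q=-p/X^3$ with $\rho^3=1$? This was observed experimentally in [1, §1].
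3. Which antisymmetrizers of this type are determinants? In [1, §1] this is called "the real difficulty".
4. For $s\le t$, is $R_{s,t}$ a polynomial with nonnegative integer coefficients in $\gamma_i=X_i-2+X_i^{-1}$? Fischer and Riegler state this stronger conjecture directly after [2, Conjecture 1.1].

The Colomo–Pronko conjecture, also discussed in [1], concerns a different antisymmetrizer and has since been proved by Li [4].

### New results

We answer questions 1, 2 and 4 affirmatively. For the pairs occurring in (1), we answer question 3 for antisymmetrizers that remain determinants along a chain of sublists of the weights.

Let $\mathcal P_m\subset\mathbb C[z]$ be the space of polynomials of degree at most $m$. For $0\ne\lambda=\alpha+\beta z$, define a linear functional on $\mathcal P_m$ by
$$\langle z^k\rangle_{\lambda,m}=\alpha^k(-\beta)^{m-k}.$$
It is homogeneous evaluation at the zero of $\lambda$ in $\mathbb P^1$, so its kernel is $\lambda\mathcal P_{m-1}$.

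Take nonzero $\ell_1,\dots,\ell_K\in\mathcal P_1$ and put $W_k=\ell_1\cdots\ell_k$ and $L_k=\mathcal P_k/W_k$. Thus $\mathbb C=L_0\subset L_1\subset\cdots$. A *datum* consists of such a sequence, indices $1\le k_1<\dots<k_n=K$ satisfying
$$
\dim\delta L_{k_m-1}\le m-1\qquad(1\le m\le n),\tag{2}
$$
and polynomials $N_m\in\mathcal P_{k_m-m}$. Condition (2) says that $L_{k_m-1}$ contains $k_m-m+1$ linearly independent invariants. It is automatic when $k_m=m$.

Given a datum, put $\lambda_m=\ell_{k_m}$ and $g_m=N_m/W_{k_m}$. Put $f_m=g_mH_m$, where $H_m\in\mathcal P_m$ is any polynomial with $\langle H_m\rangle_{\lambda_m,m}=1$.

**Theorem 1 (general formula).** Start from the empty list $\mathbf w_0$. For $m=1,\dots,n$, choose freely between a right step and a left step:
$$
\mathbf w_m=\frac1{\lambda_m(q)}\big(\mathbf w_{m-1},\,g_m(p)\big)\qquad\text{or}\qquad \mathbf w_m=\frac1{\lambda_m(p)}\big(g_m(q),\,\mathbf w_{m-1}\big).
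$$
Then $\Omega(\mathbf w_n)=[\delta f_1,\dots,\delta f_n]$.

For an explicit family, suppose that $\Phi(z)/z^a$ is invariant, where $a\ge2$, $b\ge1$, and $\Phi$ is a polynomial of degree $a+b$ with $\Phi(0)\ne0$. Let $0\le s\le n$ and $d=n-s$. For $1\le i\le s$ put
$$r_i=\Big\lfloor\frac{s-i}{a-1}\Big\rfloor,\qquad e_i=s+1-i+r_i.$$
Thus $e_s<\dots<e_1$ are the first $s$ positive integers not divisible by $a$. Assume
$$
b\Big\lfloor\frac{s-1}{a-1}\Big\rfloor\le n-s.\tag{3}
$$
Choose $A_1,\dots,A_{e_1},Y_1,\dots,Y_d\in\mathbb C$ such that
$$
B_j(z):=\prod_{k=(j-1)a+1}^{ja}(z-A_k)\prod_{l=(j-1)b+1}^{jb}(1-Y_lz)\in\operatorname{span}(z^a,\Phi)\qquad(1\le j\le r_1).\tag{4}
$$
For $s=0$ there are no $A_k$ and no constraints. For $i\le s$ and $m\le d$ define
$$
\mu_i=z-A_{e_i},\quad \mu_{s+m}=1-Y_mz,\quad G_i=\prod_{j=1}^{r_i}(z-A_{ja}),\quad U_i=G_i\prod_{j=i}^n\mu_j,
$$
$$
\chi_i=\frac1{U_i},\qquad \chi_{s+m}=\prod_{l=1}^m\frac z{1-Y_lz}.
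$$

**Theorem 2 (Cauchy-type formula).** Under these assumptions,
$$
\operatorname{ASym}\Big[\prod_{i=1}^s\frac1{G_i(q_i)}\prod_{1\le i\le j\le n}\frac{p_j-q_i}{\mu_i(p_j)\mu_j(q_i)}\Big]=(-1)^s[\delta\chi_1,\dots,\delta\chi_n].\tag{5}
$$
If the points $A_k$ and $1/Y_l$ of $\mathbb P^1$ are distinct, this equals
$$
\det\Big(\frac{p_i-q_i}{\mu_j(p_i)\mu_j(q_i)}\Big)\Big/\Big(\prod_{l<m}(Y_m-Y_l)\prod_{i=1}^sU_i'(A_{e_i})\Big).\tag{6}
$$
If all $A_k$ and $Y_l$ vanish, (5) becomes
$$
D^a_{n,s}:=\Omega(p^{s-1}q^{-e_1},\dots,p^0q^{-e_s},1,\dots,1)=(-1)^s\prod_ip_i^s\cdot[\delta_{-e_1},\dots,\delta_{-e_s},\delta_1,\dots,\delta_{n-s}].\tag{7}
$$

The case $s=0$ of (6) is the Cauchy-type identity of [1, Theorem 10]. For the pair of [1] we have $(a,b)=(2,1)$, $\Phi=z^3+3z+1$ and $D^2_{n,s}=D_{n,s}$. Condition (4) is then solved by
$$A_{2j-1}=p(T_j),\qquad A_{2j}=q(T_j),\qquad Y_j=T_j-2+T_j^{-1}\qquad(1\le j<s).$$
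For $s\ge1$ this deforms (1) with $n-s+1$ free parameters.

**Theorem 3 (all pairs satisfying (1)).** The following are equivalent:

1. Formula (1) holds whenever $2s\le n+1$.
2. Formula (1) holds for $(n,s)=(3,2)$.
3. $p^2q^2=p+q+\kappa pq$ for some $\kappa\in\mathbb C$.

For $\kappa^3\ne27$ this curve has genus one. The solutions in $\mathbb C(X)$ are exactly $p=Z(Z-\rho)$, $q=-p/Z^3$, with $\rho^3=1$ and $Z\in\mathbb C(X)$ nonconstant.

**Theorem 4 (positivity).** For $s\le t$, the function $R_{s,t}$ is a nonnegative integer combination of Schur polynomials in $\gamma_1,\dots,\gamma_n$.

For the converse results, suppose that a birational involution $\iota$ of $M$ exchanges $p$ and $q$. Call a function *reflective* if it equals $\prod_ih(X_i)\cdot S$, where $h\in F^\times$ and $S$ is unchanged by each substitution $X_i\mapsto\iota X_i$. A *chain* for a list $\mathbf w$ of length $n$ is a sequence of sublists of lengths $1,\dots,n$ ending with $\mathbf w$, each obtained from the next by deleting its first or last entry.

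**Theorem 5 (converse).** Suppose also that $[\mathbb C(z):\mathcal I]=3$, as is the case for the pair of [1] and on every curve in Theorem 3. Let $\mathbf w\in F^n$ satisfy $\Omega(\mathbf w)\ne0$, and fix a chain for $\mathbf w$. The following are equivalent:

1. $\Omega$ of every member of the chain is an alternant.
2. $\Omega$ of every member of the chain is reflective.
3. Up to a common factor in $F^\times$, $\mathbf w$ is a list produced by Theorem 1, with the left and right steps prescribed by the chain.

**Theorem 6 (optimal range).** Let $a\ge2$ and $b\ge1$ be coprime, and let
$$p=X^b\,\frac{1-X^a}{1-X^b},\qquad q=p(1/X),\qquad \iota X=1/X.$$
Then $(1+z)^{a+b}/z^a$ is invariant. For $0\le s\le n$, the function $D^a_{n,s}$ is an alternant if and only if it is reflective, and this happens if and only if (3) holds.

In particular, for the pair of [1], $D_{n,s}$ is not an alternant when $2s>n+1$. Likewise, the symmetry of [2, Conjecture 1.1] fails for all $s>t\ge1$.

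## 2. Proofs of Theorems 1 and 2

The next lemma isolates a device from the proof of [1, Lemma 7]: Laplace expansion, followed by subtraction of a vanishing product. For $J\subset\{1,\dots,m\}$ write $p_J=\prod_{j\in J}p_j$ and $q_J=\prod_{j\in J}q_j$.

**Lemma 7.** Suppose $\Omega(\mathbf w)=[v_1,\dots,v_{m-1}]$. For $g,g'\in F$ put $\Theta_k=[v_1,\dots,v_{m-1},gp^k-g'q^k]$. Then
$$
\Omega(\mathbf w,g)=\sum_J(-1)^{|J|}q_J\,\Theta_{m-|J|},\qquad \Omega(g',\mathbf w)=\sum_J(-1)^{|J|}p_J\,\Theta_{m-|J|}.
$$

*Proof.* Let $Q(z)=\prod_{j\le m}(z-q_j)$ and $P(z)=\prod_{j\le m}(z-p_j)$. Let $\Omega_i$ be $\Omega(\mathbf w)$ evaluated at $X_1,\dots,X_m$ with $X_i$ omitted. Sorting permutations by their last or first entry gives
$$
\Omega(\mathbf w,g)=\sum_i(-1)^{m+i}g(X_i)Q(p_i)\,\Omega_i,\qquad \Omega(g',\mathbf w)=-\sum_i(-1)^{m+i}g'(X_i)P(q_i)\,\Omega_i.
$$
These are Laplace expansions along a last column. Since $Q(q_i)=P(p_i)=0$, that column has entries $g(X_i)H(p_i)-g'(X_i)H(q_i)$, with $H=Q$ and $H=P$ respectively. Expand $H$ in powers of $z$. ∎

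*Proof of Theorem 1.* Assume inductively that $\Omega(\mathbf w_{m-1})=[\delta f_1,\dots,\delta f_{m-1}]$. If this vanishes, both sides vanish at step $m$. Otherwise, by (2), the functions $\delta f_1,\dots,\delta f_{m-1}$ form a basis of $\delta L_{k_m-1}$.

Write $\lambda_m=\alpha+\beta z$. For $0\le k\le m$,
$$
g_mz^k-\alpha^k(-\beta)^{m-k}f_m\in g_m\lambda_m\mathcal P_{m-1}\subset L_{k_m-1}.
$$
So in Lemma 7 with $g=g_m(p)$ and $g'=g_m(q)$ we have $\Theta_k=\alpha^k(-\beta)^{m-k}[\delta f_1,\dots,\delta f_m]$. The two sums in the lemma are therefore this alternant times $\prod_i\lambda_m(q_i)$ and $\prod_i\lambda_m(p_i)$, respectively. The prefactor in the definition of $\mathbf w_m$ cancels this product. ∎

*Proof of Theorem 2.* Use the sequence
$$(\ell_k)=(1-Y_1z,\dots,1-Y_dz,\ z-A_1,\dots,z-A_{e_1})$$
and take all $N_m=1$. First make $d$ right steps with $k_m=m$ and $H_m=z^m$, so that $f_m=\chi_{s+m}$. Then, for $i=s,\dots,1$, make a left step with
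$$m=n+1-i,\qquad k_m=d+e_i=m+r_i,\qquad H_m=(-1)^m.$$
At this step $\lambda_m=\mu_i$, $W_{k_m}=U_i$ and $f_m=(-1)^m\chi_i$.

We check (2) at a left step. We have $br_i\le d$ by (3), and $ar_i<e_i$. Hence all the factors of $B_1\cdots B_{r_i}$ occur among $\ell_1,\dots,\ell_{k_m-1}$. By (4), the functions
$$\frac{z^{aj}\Phi^{r_i-j}}{B_1\cdots B_{r_i}}\qquad(0\le j\le r_i)$$
are rational functions of $\Phi/z^a$. They are $r_i+1$ independent invariants in $L_{k_m-1}$, as required.

The $i$th entry of the final list is
$$\Big(G_i(q)\prod_{j\le i}\mu_j(p)\prod_{j\ge i}\mu_j(q)\Big)^{-1},$$
where $G_i=1$ for $i>s$. Thus $\Omega(\mathbf w_n)$ is the left side of (5). At each left step, move the new column to the front. This costs $(-1)^{m-1}$, so the step contributes the sign $-1$ in total. This proves (5). Setting the parameters to zero and multiplying all weights by $p^s$ gives (7).

For (6), put $\xi_j=-1/\mu_j$ for $j\le s$ and $\xi_j=z/\mu_j$ for $j>s$. In both cases
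$$\delta\xi_j=\frac{p-q}{\mu_j(p)\mu_j(q)}.$$
One of the invariants $z^a/B_j$ and $\Phi/B_j$ has a pole at $A_{ja}$. Its partial fraction expansion expresses $\delta\big(1/(z-A_{ja})\big)$ through the $\delta\xi_l$ belonging to the other factors of $B_j$.

Consequently, in the order of insertion, partial fractions express the columns $\delta\chi_{s+m}$ and $-\delta\chi_i$ triangularly in the $\delta\xi_j$. The diagonal coefficients are $\prod_{l<m}(Y_m-Y_l)^{-1}$ and $1/U_i'(A_{e_i})$. This gives (6). ∎

## 3. Proof of Theorem 3

The implication 1 ⇒ 2 is trivial.

**3 ⇒ 1.** The equation says that $\phi=z+\kappa z^{-1}+z^{-2}$ is invariant. So (7) applies with $(a,b)=(2,1)$, and this settles $s=0$. Let $s\ge1$, and let $V_{k,l}$ be the span of $\delta_{-k},\dots,\delta_l$. From $\delta(\phi^j)=0$ we get
$$
\delta_j+\delta_{-2j}\in V_{2j-1,j-1}\qquad(j\ge1).\tag{8}
$$
Interleave the columns in (7):
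$$
D_{n,s}=(-1)^s\prod_ip_i^s\cdot[\delta_{-1},\delta_1,\delta_{-3},\delta_2,\dots,\delta_{s-1},\delta_{1-2s},\ \delta_s,\dots,\delta_{n-s}].\tag{9}
$$
This permutation is even: it is undone by moving each $\delta_{1-2j}$ in turn to the front, past $2j-2$ columns.

By (8) and induction, for $j<s$ the first $2j-1$ columns of (9) span $V_{2j-1,j-1}$, and the first $2j$ span $V_{2j,j}$. We may therefore replace $\delta_j$ by $-\delta_{-2j}$ for $j=s-1,\dots,1$. This produces the sign $(-1)^{s-1}$. Reversing the first $2s-1$ columns produces the same sign, and (1) follows.

**2 ⇒ 3.** Put $u=1/p$, $v=1/q$ and $\kappa=(uv)^{-1}-u-v\in F$. We must show that $\kappa$ is constant.

Direct expansion gives $\Omega(p^{-1}q^{-1},p^{-1})=-[\delta_{-1},\delta_1]$. Lemma 7 with $g=p^{-3}$ and $g'=q^{-3}$ then gives
$$
\frac{D_{3,2}}{(p_1p_2p_3)^2}=[\delta_{-1},\delta_1,\delta_{-3}]-\Big(\sum_i u(X_i)\Big)[\delta_{-1},\delta_1,\delta_{-2}].
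$$
By hypothesis this equals $-[\delta_{-1},\delta_{-2},\delta_{-3}]$. Use $\delta_1+\delta_{-2}=-\kappa(u-v)$ and divide each row by $u-v$. We obtain
$$
[1,\kappa,u^2+uv+v^2]=\Big(\sum_iu(X_i)\Big)[1,\kappa,u+v].
$$
This equation is unchanged when a constant is added to $\kappa$. Multiplication by $\sum_i u(X_i)$ acts on the columns as a derivation, so the equation is equivalent to
$$
[1,\kappa,v^2]=[u,\kappa,v]+[1,u\kappa,u+v].\tag{10}
$$

Suppose first that $v=\alpha u+\beta$ with constants $\alpha\ne0$ and $\beta$. Wedging (10) with $u$ shows that $1,u,v^2,\kappa$ are dependent. Then $\kappa$ is a polynomial in $u$, contrary to its definition. So $1,u,v$ are independent.

Wedging (10) with $1$ now gives $\kappa=c+\kappa'$, with $c\in\mathbb C$ and $\kappa'\in\operatorname{span}(u,v)$. Hence
$$
[1,\kappa',v^2]=[1,u\kappa',u+v],\qquad uv(c+\kappa'+u+v)=1.\tag{11}
$$
Assume $\kappa'\ne0$. There are two cases.

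* If $\kappa'\ne-u-v$, the second equation in (11) defines a cubic. It is irreducible, since on a line contained in it both $u$ and $v$ would be constant. So $1,u,v,u^2,uv,v^2$ are independent. The first equation is then impossible, because only its left side involves $v^2$.
* If $\kappa'=-u-v$, then $uv$ is constant, and the first equation becomes $[1,u+v,(u+v)^2]=0$. So $u+v$ is constant, a contradiction.

Thus $\kappa$ is constant.

**Rational solutions.** The irreducible cubic $uv(u+v+\kappa)=1$ has three distinct points at infinity, so it is smooth there. An affine singular point must have $u=v=-\kappa/3$, which forces $\kappa^3=27$. For other $\kappa$ the curve has genus one and admits no nonconstant map from $\mathbb P^1$.

For $\kappa=3\rho$ with $\rho^3=1$, substitution shows that $p=Z(Z-\rho)$, $q=-p/Z^3$ parametrizes the curve. The inverse map is $Z=-(p/q+\rho p)/(p+\rho^2)$, so every rational solution has this form. ∎

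## 4. Proof of Theorem 4

Here $p=X(X-1)$, $q=p(1/X)$ and $\gamma=X-2+X^{-1}$. We have
$$
pq=-\gamma,\quad p^2=X^3\gamma,\quad p+1=X(1+\gamma),\quad q+1=X^{-1}(1+\gamma),\tag{12}
$$
and
$$
\frac{1-X_i+X_iX_j}{X_j-X_i}=\frac{X_i}{X_j}\cdot\frac{p_j-q_i}{\gamma_j-\gamma_i}.
$$
Substitute the last identity into the definition of $R_{s,t}$, using $\prod_{i<j}X_i/X_j=\prod_iX_i^{s+t-2i}$. The one-variable weight in position $i$ becomes $(-q)^s$ for $i>s$. For $i\le s$ it becomes
$$X^{3s-5i+2}(X-1)^{i-1}=-(-q)^sp^{s-i}q^{2i-2s-1}.$$
Hence, for all $0\le s\le n$,
$$
\omega_{n,s}:=R_{s,t}\prod_{i<j}(\gamma_j-\gamma_i)=(-1)^s\prod_i\frac{(-q_i)^s}{p_i-q_i}\cdot D_{n,s}.\tag{13}
$$
For $s\le t$, it follows that $\omega_{n,s}$ is the alternant in (7), or equivalently in (9), with every column multiplied by $\gamma^s/(p-q)$.

Call a function *positive* if it is a nonnegative integer combination of the alternants $[\gamma^{i_1},\dots,\gamma^{i_n}]$ with $0\le i_1<\dots<i_n$. By the bialternant formula for Schur polynomials, we must show that $\omega_{n,s}$ is positive.

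**The case $s=0$.** By column operations, $\omega_{n,0}=[\eta_0,\dots,\eta_{n-1}]$, where $\eta_k=(\delta_{k+1}+\delta_k)/(p-q)$. Write $X=x^2$, $x'=-1/x$ and $y=x+x'$. Then $\gamma=y^2$, $p=x^3y$ and $q=x'^3y$. By (12) and the standard expansion of Fibonacci polynomials,
$$
\eta_k=\frac{Xp^k-X^{-1}q^k}{X-X^{-1}}=y^{k-1}\frac{x^{3k+2}-x'^{\,3k+2}}{x-x'}=\sum_{0\le 2j\le3k+1}\binom{3k+1-j}{j}\gamma^{2k-j}.
$$
The coefficient of $\gamma^i$ is $\binom{k+i+1}{2k-i}$. This is the number of lattice paths with unit north and east steps from $(-2k,k)$ to $(-i,2i+1)$.

Both the starting points and the endpoints move strictly northwest as their index increases. So a nonintersecting family of paths must join them in order. By the Lindström–Gessel–Viennot lemma [5], every minor of the coefficient matrix counts nonintersecting families, and so is a nonnegative integer. Thus $\omega_{n,0}$ is positive.

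**The induction on $s$.** Let $s\ge1$. If $n=s$, then $n=s=1$ and $\omega_{1,1}=1$. Suppose $n>s$.

By (12), the invariant $\psi=(1+z)^3/z^2$ satisfies $\psi(p)=(1+\gamma)^3/\gamma$. Expanding $\psi z^{1-2j}$ and $\psi z^l$ gives, for $j,l\ge1$,
$$
\psi(p)\delta_{1-2j}-\delta_{-1-2j}\in V_{2j,0},\qquad \psi(p)\delta_l-\delta_{l+1}\in V_{1,l}.
$$
These differences lie in the span of the columns of (9) preceding $\delta_{-1-2j}$ and $\delta_{l+1}$, respectively. Working from right to left, we may therefore replace the last $n-2$ columns of (9) by $\psi(p)$ times the columns for $(n-2,s-1)$.

Since $\delta_{-1}/(p-q)=1/\gamma$, this yields the recursion
$$
\omega_{n-2,s-1}=[v_1,\dots,v_{n-2}]\ \Longrightarrow\ \omega_{n,s}=[\gamma^{s-1},\gamma^s,(1+\gamma)^3v_1,\dots,(1+\gamma)^3v_{n-2}].\tag{14}
$$

Multiplying every column by $1+\gamma$ preserves positivity. Indeed, raising strictly increasing exponents by $0$ or $1$ leaves them weakly increasing. Adjoining $\gamma^{s-1},\gamma^s$ also preserves positivity: either an exponent repeats, or the pair moves into place as a block, which is an even permutation. So $\omega_{n,s}$ is positive. ∎

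For example, (14) gives $R_{1,3}=3+\gamma_1+\gamma_2+\gamma_3$ and $R_{2,2}=1+\gamma_1\gamma_2\gamma_3$.

## 5. Proof of Theorem 5

Write $\bar w=w\circ\iota$. Identify $\mathbb C(z)$ with $\mathbb C(p)\subset F$, and extend $\delta$ to $F$ by $\delta w=w-\bar w$. The next two lemmas need no hypothesis on $\mathcal I$.

**Lemma 8.** If $\Omega(\mathbf w)$ is an alternant, then it is reflective.

*Proof.* We may assume that $n\ge2$ and $\Omega(\mathbf w)=[v_1,\dots,v_n]\ne0$. Every term of the antisymmetrizer contains $p_2-q_1$ or $p_1-q_2$. So the determinant vanishes when $X_2=\iota X_1$, for all $X_3,\dots,X_n$.

The rows $(v_j(X))_j$ span $\mathbb C^n$ as $X$ varies. Hence the rows at $X_1$ and $\iota X_1$ are proportional. Thus every $v_j/v_1$ is fixed by $\iota$, and we take $h=v_1$. ∎

**Lemma 9.** Let $m\ge2$ and $\Omega(\mathbf w)=[v_1,\dots,v_{m-1}]\ne0$, where $\bar v_j=-v_j$. Let $V$ be the span of the $v_j$. If $\Omega(\mathbf w,g)$ or $\Omega(\bar g,\mathbf w)$ is reflective, then
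$$\delta(g\lambda\mathcal P_{m-1})\subset V\qquad\text{for some }0\ne\lambda\in\mathcal P_1.$$

*Proof.* We treat $\Omega(\mathbf w,g)$. For the other case, use $p$ and $p_J$ in place of $q$ and $q_J$ in the expansions below.

Let $\mathcal K$ be the field of functions of $X_1,\dots,X_m$ fixed by each substitution $X_i\mapsto\iota X_i$. The $q_J$ are linearly independent over $\mathcal K$: apply one substitution to a relation, subtract, and use induction.

Put $\Pi=\prod_i(p_i-q_i)$ and apply Lemma 7 with $g'=\bar g$. Then $\Theta_k/\Pi\in\mathcal K$. By hypothesis, we can write $\Omega(\mathbf w,g)=\Pi S\prod_ih(X_i)$ with $S\in\mathcal K$. Write $h=\alpha+\beta q$ with $\alpha,\beta\in F$ fixed by $\iota$. Comparing coefficients of $q_J$ gives
$$
(-1)^{|J|}\Theta_{m-|J|}=\Pi S\prod_{j\in J}\beta(X_j)\prod_{j\notin J}\alpha(X_j).
$$

We may take $\alpha,\beta$ to be constants. If $S=0$, take $h=1$. If $\alpha=0$, absorb $\beta$ into $S$. Otherwise, comparing $J=\{1\}$ with $J=\{2\}$ shows that $\beta/\alpha$ is constant, and we absorb $\alpha$ into $S$.

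With $\lambda=\alpha+\beta z$ we then have
$$[v_1,\dots,v_{m-1},\delta(gH)]=\Pi S\,\langle H\rangle_{\lambda,m}\qquad(H\in\mathcal P_m).$$
The right side vanishes for $H\in\lambda\mathcal P_{m-1}$. ∎

For a divisor $E=\sum E_x\,x$ on $\mathbb P^1$, let $L(E)$ be the space of rational functions with pole order at most $E_x$ at every $x$. Zeros count as negative pole orders. In this notation $L_k=L(y_1+\dots+y_k)$, where $y_j\in\mathbb P^1$ is the zero of $\ell_j$.

**Lemma 10.** Let $\Gamma$ be an effective divisor, and let $E$ be a divisor with $\deg E\ge1$ and $\delta L(E)\subset\delta L(\Gamma)$. Then $\delta L(\max(\Gamma,E))=\delta L(\Gamma)$.

*Proof.* By iteration, it suffices to show that $E_x>\Gamma_x$ implies $\delta L(\Gamma+x)=\delta L(\Gamma)$. For this we find an invariant in $L(\Gamma+x)\setminus L(\Gamma)$.

Each $f\in L(E)$ can be written as $f_0+\psi$ with $f_0\in L(\Gamma)$ and $\psi\in\mathcal I$. Wherever one of $f,\psi$ has pole order exceeding $\Gamma$, the two have the same pole order. Some $f\in L(E)$ has pole order $E_x$ at $x$, so $\mathcal I\ne\mathbb C$.

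By Lüroth's theorem, $\mathcal I=\mathbb C(\theta)$, and we may choose $\theta$ to have a pole at $x$. Let $\sum_y\epsilon_y\,y$ be its polar divisor. An invariant with a pole at $x$ has pole order $\nu\epsilon_y$ at every pole $y$ of $\theta$, for a single integer $\nu\ge1$. In particular $E_x=\nu\epsilon_x$ for an integer $\nu$, which we now fix.

If $E_x-1>\Gamma_x$, choosing $f$ with pole order $E_x-1$ at $x$ shows that $\epsilon_x=1$. Otherwise $E_x=\Gamma_x+1$. In both cases $\nu'=(\Gamma_x+1)/\epsilon_x$ is an integer with $1\le\nu'\le\nu$.

Let $y\ne x$ be a pole of $\theta$, and suppose $\nu\epsilon_y>\Gamma_y$. Then every $f\in L(E)$ with pole order $E_x$ at $x$ has pole order exactly $\nu\epsilon_y$ at $y$. But since $\deg E\ge1$, some such $f$ have pole order $E_y$ at $y$, while others have smaller order there. Hence $\nu\epsilon_y\le\Gamma_y$.

Therefore $\theta^{\nu'}$ is the required invariant. ∎

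*Proof of Theorem 5.* Theorem 1 gives 3 ⇒ 1, and Lemma 8 gives 1 ⇒ 2. We prove 2 ⇒ 3 by induction on $n$. For $n=1$, take $k_1=1$ and $\ell_1=N_1=1$, which produces the list $(1)$.

Let $n\ge2$. The last step of the chain is $\mathbf w=(\mathbf w',g)$ or $\mathbf w=(\bar g,\mathbf w')$. Since $\Omega(\mathbf w)\ne0$, we have $g\ne0$ and $\Omega(\mathbf w')\ne0$. After rescaling $\mathbf w$, we may assume that $\mathbf w'$ is produced by a datum. By Theorem 1 and (2), $\Omega(\mathbf w')$ is the alternant of a basis of $V=\delta L_{k_{n-1}}$.

Lemma 9 gives $\lambda$ with $\delta(g\lambda\mathcal P_{n-1})\subset V$. Since $\dim\mathcal P_{n-1}>\dim V$, there is a nonzero $W\in\mathcal P_{n-1}$ such that $\sigma=g\lambda W$ is fixed by $\iota$. Thus
$$
\sigma\cdot\delta(\mathcal P_{n-1}/W)\subset V.\tag{15}
$$

*The case $n=2$.* We may take $\mathbf w'=(1)$, so $V=\mathbb C(p-q)$. The space $\delta(\mathcal P_1/W)$ is spanned by $(p-q)/(W(p)W(q))$. So (15) gives $g=cW(q)/\lambda(p)$ with $c\in\mathbb C$. The datum $\ell_1=W$, $\ell_2=\lambda$, $N_1=1$, $N_2=c$ produces $\mathbf w$ up to a common factor.

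*The case $n\ge3$.* We first show that $g\in\mathbb C(z)$. The map $\delta$ is $\mathcal I$-linear, and $1,z,z^2$ is a basis of $\mathbb C(z)$ over $\mathcal I$. Hence
$$T:=\delta\,\mathbb C(z)=(p-q)(\mathcal I+\mathcal I\tau),\qquad \tau=p+q.$$
Since $n\ge3$, the space $\mathcal P_{n-1}/W$ spans $\mathbb C(z)$ over $\mathcal I$. So (15) gives $\sigma T\subset T$.

The functions $p$ and $q$ are distinct roots of the same irreducible cubic over $\mathcal I$. Its third root differs from $-\tau$ by an element of $\mathcal I$, so $1,\tau,\tau^2$ are independent over $\mathcal I$. Both $\sigma$ and $\sigma\tau$ lie in $\mathcal I+\mathcal I\tau$, which forces $\sigma\in\mathcal I$. Hence $g\in\mathbb C(z)$.

Now $g\lambda\mathcal P_{n-1}=L(E)$ for a divisor $E$ of degree $n-1$. By Lemma 10, we can extend the sequence $(\ell_k)$ to some length $K'\ge k_{n-1}$ so that
$$\delta L_{K'}=V\qquad\text{and}\qquad g\lambda\mathcal P_{n-1}\subset L_{K'}.$$
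The inclusion says that $N_n:=g\lambda W_{K'}$ is a polynomial of degree at most $K'+1-n$. Put $k_n=K'+1$ and $\ell_{k_n}=\lambda$. Then (2) holds for $m=n$, and $g_n=g$. This datum produces $\mathbf w$ up to a common factor. ∎

## 6. Proof of Theorem 6

We have $p/q=X^{a+b}$ and $(1+p)/(1+q)=X^a$, so $(1+z)^{a+b}/z^a$ is invariant. If (3) holds, then $D^a_{n,s}$ is an alternant by (7). By Lemma 8, it remains to show that $D^a_{n,s}$ is not reflective when (3) fails.

As $X\to\infty$, we have $p\sim X^a$ and $q\sim X^{-b}$. Let $f$ be a nonconstant invariant Laurent polynomial, with lowest exponent $-k$ and highest exponent $l$. Comparing the growth of $f(p)$ and $f(q)$ gives $k,l>0$ and $al=bk$. By coprimality,
$$
(k,l)=(ja,jb)\quad\text{for some }j\ge1.\tag{16}
$$

Fix $d=n-s$ and use induction on $s$.

**The least $s$ violating (3).** This is $s=r(a-1)+1$, where $r=\lfloor d/b\rfloor+1$. Then $e_1=ra+1$ and $e_2=ra-1$. By (16) and $rb>d$, the functions
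$$
\delta_{-ra-1},\ \delta_{-ra},\ \delta_{-e_2},\dots,\delta_{-e_s},\ \delta_1,\dots,\delta_d\tag{17}
$$
are linearly independent.

Divide the weights of $D^a_{n,s}$ by $p^{s-1}$. The first weight becomes $\bar g$, where $g=z^{-ra-1}$. By (7) for $(n-1,s-1)$, the remaining weights give, up to sign, the alternant of the last $n-1$ functions in (17). Let $V$ be their span.

If $D^a_{n,s}$ were reflective, Lemma 9 would give $\delta(gH)\in V$ for all $H$ in a hyperplane of $\mathcal P_n$. That hyperplane contains a nonzero element of $\mathcal P_1$, which contradicts the independence of (17).

**Larger $s$.** Expand $D^a_{n,s}$ at $X_1=\infty$. A term with $X_1$ in position $i$ has degree $as+be_i$ if $i\le s$, and degree $ai\le an$ if $i>s$. Since $be_1>abr_1>ad$, position $1$ strictly dominates. So the coefficient of $X_1^{as+be_1}$ is
$$p_2\cdots p_n\,D^a_{n-1,s-1}(X_2,\dots,X_n).$$
Every such coefficient of a reflective function is reflective. By induction, $D^a_{n,s}$ is not reflective.

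For $(a,b)=(2,1)$, the substitution $X\mapsto-X$ gives the pair of [1], and (3) reads $2s\le n+1$. The statement about $R_{s,t}$ follows from (13). ∎

**A remaining question.** Theorem 5 assumes a chain. I do not know whether every list with $\Omega(\mathbf w)$ a nonzero alternant has a chain along which $\Omega$ is always an alternant.
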